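\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{ques*}{Question}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Aldous' spectral gap theorem at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aldous' conjecture, proved by Caputo, Liggett and Richthammer, says that in
the Aldous order $[n-1,1]$ lies above every diagram with a shorter first row.
We prove the same for $[n-k,k]$, for every $k$ and all large $n$, show that no
other diagram lies below it, and find the asymptotically optimal ratio between
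the eigenvalues involved. In particular, the ferromagnetic ordering of energy
levels conjectured by Nachtergaele, Spitzer and Starr holds for any fixed
number of levels on every sufficiently large weighted graph. We also determine
the length of the longest chain in the Aldous order.
\end{abstract}

\maketitle

\section{The Aldous order below a two-row diagram}

Place $n$ distinguishable marbles on the vertices $V=\{1,\dotsc,n\}$, one on
each, and let the marbles at $x$ and $y$ trade places at rate
$a_{xy}=a_{yx}\ge0$. This is the \emph{interchange process} on the weighted
graph $A=(a_{xy})$. Up to a sign, its generator is the element
\[
\Delta=\Delta_A=\sum_{x<y}a_{xy}(\id-(xy))
\]
of the group ring of $S_n$. Its spectrum therefore splits according to the
irreducible representations of $S_n$, which we identify with Young diagrams
$\tau=[\tau_1,\tau_2,\dotsc]$. In each of them $\Delta$ is positive
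semidefinite, and we denote its least eigenvalue by
$\lambda(\tau)=\lambda(A;\tau)$. We call $n-\tau_1$ the \emph{level} of
$\tau$. It is the number of marbles one has to follow in order to see the
eigenvalues belonging to $\tau$.

On the complete graph all eigenvalues were found by Diaconis \& Shahshahani
\cite{DS81}. On a general graph one cannot hope for formulas, but one can hope
for inequalities. Following Alon \& Kozma \cite{AK13}, we write
$\sigma\succ\tau$ if $\sigma\ne\tau$ and $\lambda(A;\sigma)\le\lambda(A;\tau)$
for every $A$. They named this the \textbf{Aldous order}, because Aldous'
spectral gap conjecture amounts to the following statement.

\begin{thm*}[Caputo, Liggett \& Richthammer \cite{CLR10}]
If $\tau_1<n-1$ then $[n-1,1]\succ\tau$.
\end{thm*}

Few other entries of the order are known. The hooks $[n-k,1^k]$ form a chain,
by a result of Bacher \cite{B94}, and it is shown in \cite{AK13} that a diagram
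with all but $k$ boxes in its first row lies above one with all but $k$ boxes
in its first column, when $n\ge4k^2+4k$. Alon \cite{A26} proved that
$\sigma\succ\tau$ implies $\sigma\trianglerighteq\tau$ in the domination order.
The converse is false \cite{C10,AK13}, but he conjectured that
$\sigma\trianglerighteq\tau$ always gives
$\lambda(\tau)\ge\frac23\lambda(\sigma)$, proved this with $n^{-3}$ in place of
$\frac23$, and asked for the best constant for each pair.

For diagrams with two rows the problem is older than the order. Write
\[
\lambda_k=\lambda([n-k,k]).
\]
Then $\frac12\lambda_k$ is the lowest energy of the spin-$\frac12$ Heisenberg
ferromagnet $\sum_{x<y}a_{xy}(\frac14-\mathbf S_x\cdot\mathbf S_y)$ among
states of total spin $\frac n2-k$. Nachtergaele, Spitzer \& Starr \cite{NSS04}
conjectured that $\lambda_k$ increases with $k$ on every graph, a property they
called \emph{ferromagnetic ordering of energy levels}. They proved it for
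paths, and later for a fixed number of levels in large boxes of $\mathbb Z^d$
\cite{NSS15}. The conjecture fails at the far end: on the hexagon
$\lambda_3<\lambda_2$, see \cite{SST12}. To the best of our knowledge, even the
relation $[n-2,2]\succ[n-3,3]$ has not been established for any $n$.

Here is our main result.

\begin{theorem}\label{thm:main}
For every $k\ge1$ there is an $n_0$ such that for $n\ge n_0$ and every diagram
$\tau$ of size $n$,
\[
[n-k,k]\succ\tau\iff\tau_1<n-k.
\]
\end{theorem}

\noindent The point is that $n_0$ does not depend on the graph, whose rates
may be of wildly different sizes. Thus on \emph{every} weighted graph with
enough vertices we have $\lambda_1\le\dotsb\le\lambda_k\le\lambda_l$ for all
$k<l\le n/2$. The ``if'' direction comes from a sharper statement.

\begin{theorem}\label{thm:ratio}
Let $1\le k\le l$ and $\eps>0$. If $n\ge n_0(l,\eps)$, then for every $A$ and
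every $\tau$ of level at least $l$,
\[
\lambda(A;\tau)\ge\Big(\frac lk-\eps\Big)\lambda(A;[n-k,k]).
\]
\end{theorem}

\noindent The ratio $l/k$ cannot be improved, since on the complete graph a
diagram of fixed level $l$ has $\lambda(\tau)=ln+O(1)$. So Alon's constant for
such a pair tends to $l/k$. The case $l=k$ shows that his conjecture holds for
$\sigma=[n-k,k]$ and large $n$, with $1-\eps$ in place of $\frac23$. The
closest earlier estimate is $\lambda(\tau)\ge cl\lambda_1$ for levels
$l\le n/2$, where $c$ is a small absolute constant \cite{A26}.

The ``only if'' direction needs no assumption on $n$.

\begin{theorem}\label{thm:row}
If $\sigma\succ\tau$ then $\sigma_1>\tau_1$.
\end{theorem}

\noindent This answers two questions from \cite{AK13}. The longest chain in
the Aldous order has exactly $n$ elements, and the longest chain in the
domination order whose elements are pairwise Aldous-incomparable has length of
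order $n^{3/2}$. See corollary \ref{cor:chains}.

Let us explain where the ratio $l/k$ comes from. Consider $l$ marbles in a
state of low energy on a huge graph. Some of them sit in a \emph{trap}, a set
of bounded size which is hard to leave, and there they interact strongly. The
others are spread out. For trapped marbles, negative dependence shows that the
energy per marble can only go down when marbles are removed (lemma
\ref{lem:trap}). For the others, the danger is that they save energy by
travelling in groups, and we show that they cannot (lemma \ref{lem:bind}). We
then keep the $k$ cheapest marbles and assemble from them a test vector in
$[n-k,k]$. The scheme is modelled on the localization proof of the HVZ theorem
for Schr\"odinger operators \cite[Chapter 3]{CFKS87}. An arbitrary weighted
graph comes with no useful notion of distance, so the required geometry has to
be built from the rates and from the eigenfunction itself.

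We close with what we could not do. The $n_0$ produced by our proof is
enormous. We also do not settle the question, highlighted in \cite{AK13}, of
which diagrams lie below the hook $[n-2,1^2]$: there $\lambda([n-2,1^2])$ and
$\lambda([n-3,2,1])$ can be equal and positive for arbitrarily large $n$, so no
margin is left to absorb errors. For two rows, the natural next step is the
following.

\begin{ques*}
Is there a $c>0$ such that theorem \ref{thm:main} holds for all $k\le cn$?
\end{ques*}

\section{Some representation theory and some inequalities}

We collect here the tools we need. The representation theory can be found in
\cite{S01}. All functions are real, and $\|\cdot\|$ is the $\ell^2$ norm for
counting measure. The \emph{energy} of a vector $f$ in an orthogonal
representation is $\E(f)=\langle f,\Delta f\rangle$. When $S_n$ acts on a set
$\Omega$ and $f\in\ell^2(\Omega)$,
\begin{equation}\label{eq:energy}
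\E(f)=\sum_{x<y}a_{xy}\sum_{\{\omega,(xy)\omega\}}
\big(f(\omega)-f((xy)\omega)\big)^2,
\end{equation}
the inner sum being over unordered pairs. In particular, composing $f$ with a
$1$-Lipschitz function does not increase its energy.

We use three kinds of $\Omega$. On $\Omega=V$ the operator $\Delta$ is the
graph Laplacian $L$. We put $P_t=e^{-tL}$ and let $J$ be the orthogonal
projection on the constants. On the $k$-subsets of $V$, the matrix
$e^{-t\Delta}$ is the transition matrix of the \emph{exclusion process}, in
which $k$ marbles are followed but not told apart. Finally, on $\Omega=V^l$ we
follow $l$ labelled marbles. An \emph{$l$-marble function} is a function on
$V^l$ which vanishes whenever two coordinates coincide. We write $J_i$ for $J$
acting on the $i$th coordinate.

\begin{lem}\label{lem:rep}
\begin{enumerate}
\item If $\tau$ has level $l\ge1$, there is an $l$-marble function $f$ with
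$\|f\|=1$, $\E(f)=\lambda(\tau)$ and $J_if=0$ for all $i$.
\item Let $n\ge2k$, let $f$ be a function on $k$-sets, and put
$\partial f(B)=\sum_{x\notin B}f(B\cup\{x\})$ for $|B|=k-1$. Then
\[
\E(f)\ge\lambda_k\Big(\|f\|^2-\frac{\|\partial f\|^2}{n-2k+2}\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By the branching rule, $\tau$ occurs among the $l$-marble functions and does
not occur among the $(l-1)$-marble functions. Summation over one coordinate is
an equivariant map between these spaces, so it annihilates every copy of
$\tau$. This gives (1). The functions on $k$-sets decompose as
$\bigoplus_{j\le k}[n-j,j]$, and $\partial^*\partial$ acts on $[n-j,j]$ by the
scalar $(k-j)(n-k-j+1)$, which is at least $n-2k+2$ for $j<k$. Hence the
bracket in (2) is at most the squared norm of the component of $f$ in
$[n-k,k]$.
\end{proof}

For an $l$-marble function $f$, or a function on $l$-sets, define its
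\emph{root density} by
\[
r_f(x)=\Big(\sum_{\omega\text{ occupies }x}f(\omega)^2\Big)^{1/2}.
\]

\begin{lem}\label{lem:density}
We have $r_f\le\|f\|$, $\|r_f\|^2=l\|f\|^2$ and $\E(r_f)\le2\E(f)$.
\end{lem}

\begin{proof}
The first two claims are clear. For the third, $r_f(x)$ and $r_f(y)$ are the
norms of the restrictions of $f$ and of $(xy)f$ to the configurations
occupying $x$. Hence
$(r_f(x)-r_f(y))^2\le\|f-(xy)f\|^2=2\langle f,(\id-(xy))f\rangle$.
\end{proof}

For $C\subset\{1,\dotsc,l\}$ let $\Delta^C$ be $\Delta$ acting only on the
coordinates in $C$. The next lemma compares the interchange process to one in
which different groups of marbles move independently. For groups of size one
it is the comparison used in \cite{A26}.

\begin{lem}\label{lem:split}
Let $f$ be an $l$-marble function and $\cP$ a partition of $\{1,\dotsc,l\}$.
Then
\[
\E(f)\ge\sum_{C\in\cP}\langle f,\Delta^Cf\rangle
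-\sum_zf(z)^2\sum_{i\not\sim j}a_{z_iz_j},
\]
where the last sum is over ordered pairs lying in different blocks of $\cP$.
\end{lem}

\begin{proof}
Fix a tuple $z$ with distinct coordinates. An edge contributes the same amount
to $\Delta f(z)$ and to $\sum_C\Delta^Cf(z)$, unless it is $\{z_i,z_j\}$ with
$i$ and $j$ in different blocks. In that case the contributions are
$a_{z_iz_j}(f(z)-f(z^{ij}))$ and $2a_{z_iz_j}f(z)$, where $z^{ij}$ is $z$ with
the two coordinates exchanged. Multiply by $f(z)$, sum over $z$, and use
$2f(z)f(z^{ij})\le f(z)^2+f(z^{ij})^2$.
\end{proof}

We will need two substantial results from the literature. The first is the
\emph{octopus inequality} \cite[Theorem 2.3]{CLR10}. Given a vector $f$ in an
orthogonal representation, put $D_{xy}=\langle f,(\id-(xy))f\rangle$ and
$D_{xx}=0$. The inequality states that for every vertex $x$ and all numbers
$c_y\ge0$ indexed by $y\ne x$,
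\begin{equation}\label{eq:octopus}
\sum_{y<z}c_yc_zD_{yz}\le\Big(\sum_yc_y\Big)\sum_yc_yD_{xy}.
\end{equation}
We use it only through the following consequence. The doubling argument is
from \cite{AK20} and \cite{HS21}. Heat kernels are used as comparison graphs in
\cite{HKS26,A26}.

\begin{lem}\label{lem:heat}
For all $f$ and all $t>0$ we have $\sum_{x<y}P_t(x,y)D_{xy}\le t\,\E(f)$.
\end{lem}

\begin{proof}
For a probability vector $p$ on $V$, inequality (\ref{eq:octopus}) gives
\[
\sum_{y,z}p_yp_zD_{yz}\le\big(2(1-p_x)+2p_x\big)\sum_yp_yD_{xy}
=2\sum_yp_yD_{xy}.
\]
Take $p=P_t(x,\cdot)$ and sum over $x$. The function
$u(t)=\sum_{x,y}P_t(x,y)D_{xy}$ is seen to satisfy $u(2t)\le2u(t)$. Hence
$u(t)\le\lim_m2^mu(2^{-m}t)=tu'(0)=2t\,\E(f)$.
\end{proof}

The second result is due to Borcea, Br\"and\'en \& Liggett
\cite[Theorem 5.2]{BBL09}. They show that the law of the exclusion process
started from a deterministic set is at all times strongly Rayleigh. We need
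the following consequence, which expresses the fact that the generating
polynomial of the number of marbles in a set has only real roots.

\begin{lem}\label{lem:bbl}
Let $B_t$ be the exclusion process started from a $j$-set, and let
$X\subset V$. Then $|B_t\cap X|$ is distributed as a sum of $j$ independent
Bernoulli variables.
\end{lem}

Finally, here is a simple device for producing vectors with small entries.

\begin{lem}\label{lem:signs}
Let $Y$ be a positive semidefinite matrix of trace $1$. There is a random unit
vector $\phi$ with $\EE\phi\phi^T=Y$ and
$\EE\|\phi\|_\infty^4\le3\max_xY_{xx}$.
\end{lem}

\begin{proof}
Write $Y=\sum p_bu_bu_b^T$ with $u_b$ orthonormal, and let
$\phi=\sum\pm\sqrt{p_b}\,u_b$ with independent signs. Then
$\EE\phi(x)^4\le3Y_{xx}^2$. Sum over $x$.
\end{proof}

\section{A clique with leaves}

In this section we prove theorem \ref{thm:row}, by exhibiting graphs which
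reverse the domination order among diagrams with a given first row. Let
$c(\nu)$ be the sum over the boxes of $\nu$ of the column index minus the row
index. The sum of all transpositions acts on $\nu$ by the scalar $c(\nu)$
\cite{DS81}. Raising a box increases $c$, so $c$ is strictly increasing in the
domination order.

\begin{lem}\label{lem:leaves}
Let $n=N+k$ with $N\ge2$ and $k\ge1$. Let $A_\eps$ consist of the complete
graph on $Z=\{1,\dotsc,N\}$ with unit rates, together with the edges $\{1,i\}$,
$i>N$, with rate $\eps$. Let $\sigma=[N,\nu]$ be a diagram with first row $N$
and remaining rows $\nu$. Then, as $\eps\to0$,
\[
\lambda(A_\eps;\sigma)=\eps k\Big(1+\frac1N\Big)
-\frac{\eps^2}N\Big(k-\frac{k^2}{N^2}-\frac{2c(\nu)}N\Big)+O(\eps^3).
\]
\end{lem}

\begin{proof}
Write $\Delta=\Delta_Z+\eps(k-U)$, where $\Delta_Z$ comes from the clique and
$U=\sum_{i>N}(1i)$. The kernel of $\Delta_Z$ in $\sigma$ is the space $W$ of
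vectors invariant under permutations of $Z$. The permutations of the leaves
act on $W$ by the representation $\nu$. Let $Q$ be the orthogonal projection on
$W$.

Take $w\in W$ and $i>N$. The vector $w+\sum_{p\in Z}(pi)w$ is invariant under
permutations of $Z\cup\{i\}$, and hence vanishes, as $\sigma_1<N+1$. It follows
that $Q(1i)Q=-Q/N$. Since $(1i)(1j)=(1j)(ij)$, we get
\[
QUQ=-\frac kNQ,\qquad
QU^2Q=\Big(k-\frac1N\sum_{i\ne j}(ij)\Big)Q=\Big(k-\frac{2c(\nu)}N\Big)Q.
\]
The vector $(1-Q)Uw$ is invariant under permutations of $Z\setminus\{1\}$ and
orthogonal to $W$. So it lies in a sum of copies of $[N-1,1]$, where
$\Delta_Z$ acts as $N$. Therefore the first and second order terms in the
perturbation of the eigenvalue $0$ of $\Delta_Z$ are $\eps Q(k-U)Q$ and
$-\eps^2QU(1-Q)UQ/N$. Both are scalars on $W$, with the stated values.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:row}]
Let $\sigma\succ\tau$. We first recall from \cite{A26} why
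$\sigma\trianglerighteq\tau$. On a disjoint union of cliques of sizes
$\tau_1,\tau_2,\dotsc$, Young's rule says that $\lambda(\rho)=0$ exactly when
$\rho\trianglerighteq\tau$, and here $\lambda(\sigma)\le\lambda(\tau)=0$. So
$\sigma_1\ge\tau_1$. Suppose that $\sigma=[N,\nu]$ and $\tau=[N,\nu']$. The
diagrams are different, so $2\le N<n$ and $c(\nu)>c(\nu')$. Lemma
\ref{lem:leaves} now gives $\lambda(A_\eps;\sigma)>\lambda(A_\eps;\tau)$ for
small $\eps$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:chains}
The longest chain in the Aldous order has $n$ elements. The longest chain in
the domination order which is an antichain in the Aldous order has
$\Theta(n^{3/2})$ elements.
\end{corollary}

\begin{proof}
The diagrams in a chain have different first rows, and the $n$ hooks form a
chain \cite{B94,AK13}. The diagrams with first row $\lceil n/2\rceil$ form an
antichain, and under domination they are a copy of the poset of all diagrams of
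size $\lfloor n/2\rfloor$. The height of the domination order on diagrams of
size $m$ is $\Theta(m^{3/2})$ \cite{GK86}, and this gives both bounds.
\end{proof}

\section{Trapped marbles and spread out marbles}

For $X\subset V$ and $j\le|X|$, let $\mu_j(X)$ be the least energy of a unit
function on $j$-sets which is supported on the subsets of $X$. Thus
$\mu_0(X)=0$. Labelling the marbles does not lower this minimum. Indeed, if $g$
is a $j$-marble function supported on $X^j$, assign to each set the norm of the
restriction of $g$ to its orderings. This preserves the norm, and by
(\ref{eq:energy}) and the triangle inequality it does not increase the energy.
So
\begin{equation}\label{eq:labels}
\E(g)\ge\mu_j(X)\|g\|^2.
\end{equation}

We begin with the test vectors. They have $i$ marbles in a trap and the rest
in a common spread out state.

\begin{lem}\label{lem:trial}
For every $k$ there are $\eta_0>0$ and $C$ with the following property. Let
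$n\ge4k$, $\eta\le\eta_0$, $0\le i\le k$ and $i\le|X|\le\eta^2n$. If $i<k$, let
$\psi\in\ell^2(V)$ be a unit vector which vanishes on $X$ and satisfies
$\|\psi\|_\infty\le\eta$ and $\|J\psi\|\le\eta$. Then
\[
\lambda_k\le(1+C\eta^2)\big(\mu_i(X)+(k-i)\E(\psi)\big).
\]
\end{lem}

\begin{proof}
Let $\Psi$ be a unit minimizer for $\mu_i(X)$. Put $m=k-i$ and
$\Phi(B)=\prod_{y\in B}\psi(y)$ for $|B|=m$. Define
$f(B)=\Psi(B\cap X)\Phi(B\setminus X)$ on the $k$-sets with $|B\cap X|=i$, and
$f=0$ on the others. Then $\|f\|=\|\Phi\|$. The number $m!\|\Phi\|^2$ is the
probability that $m$ independent samples from $\psi^2$ are distinct, so it lies
in $[1-k^2\eta^2,1]$. From (\ref{eq:energy}) we get $m!\,\E(\Phi)\le
m\E(\psi)$.

We claim that $\E(f)\le\E(\Psi)\|\Phi\|^2+\E(\Phi)$. An edge with both ends in
$X$, or with neither, contributes equally to the two sides. Consider an edge
with $x\in X$ and $y\notin X$. A move along it changes $|B\cap X|$, so $f$
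vanishes before or after the move. The edge thus contributes to $\E(f)$ at most
\[
a_{xy}\Big(\|\Phi\|^2\sum_{B\ni x}\Psi(B)^2+\sum_{B\ni y}\Phi(B)^2\Big),
\]
which is its contribution to the right hand side. This proves the claim.

Finally, $\|\partial f\|^2=\|\partial\Psi\|^2\|\Phi\|^2+\|\partial\Phi\|^2$,
where a term is absent if $i=0$ or $m=0$. By Cauchy--Schwarz
$\|\partial\Psi\|^2\le k|X|$. Further,
\[
\partial\Phi(B)=\Big(\sum_{y\notin B}\psi(y)\Big)\prod_{y\in B}\psi(y),
\]
and the first factor is at most $\eta\sqrt n+k\eta$ in absolute value. So
$\|\partial f\|^2\le C(k)\eta^2n$, and lemma \ref{lem:rep}(2) finishes the
proof.
\end{proof}

We record the case of an empty trap, applied to the normalization of
$\psi-J\psi$. There is an $\eta_1=\eta_1(k)>0$ such that for $n\ge4k$ and
non-constant $\psi$,
\begin{equation}\label{eq:spread}
\|\psi\|_\infty\le\eta_1\|\psi-J\psi\|\quad\Longrightarrow\quad
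\lambda_k\le\frac{2k\,\E(\psi)}{\|\psi-J\psi\|^2}.
\end{equation}

Next we remove marbles from a trap. The trap may have to change, and we
describe the new one as a level set of a function of bounded energy, since we
will later need to cut it out of the graph smoothly.

\begin{lem}\label{lem:trap}
For all $l$, $m$ and $\eps\in(0,1)$ there is a $C$ with the following property.
Let $0\le i\le j\le l$ and $1\le j\le|X|\le m$, and assume $\mu_j(X)\le2$. Then
there is an $h:V\to[0,\infty)$ with $\|h\|^2+\E(h)\le C$ such that
$X'=\{h\ge1\}$ satisfies
\[
\mu_i(X')\le\frac ij\,\mu_j(X)+\eps.
\]
\end{lem}

\begin{proof}
For $i=0$ take $h=0$. So assume $i\ge1$, and also $m\ge2$. Put $\mu=\mu_j(X)$
and $t=4l\eps^{-1}\log m$. If $g$ is a unit minimizer for $\mu$, then Jensen's
inequality gives $\langle g,e^{-t\Delta}g\rangle\ge e^{-t\mu}$. The norm of a
symmetric matrix with non-negative entries is at most its largest row sum.
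Hence there is a $j$-set $B_0\subset X$ such that the exclusion process started
from it has $\PP(B_t\subset X)\ge e^{-t\mu}$.

Let $p_1\ge\dotsb\ge p_j$ be the parameters of the Bernoulli variables in lemma
\ref{lem:bbl}. Then
\[
\PP(|B_t\cap X|\ge i)\ge p_1\dotsm p_i\ge(p_1\dotsm p_j)^{i/j}
\ge e^{-t\mu i/j}.
\]
On this event the interchange process carries some $i$-subset of $B_0$ onto
some $i$-subset of $X$, and there are at most $m^{2l}$ choices for the two. So
some entry of the matrix $e^{-t\Delta}$ on $i$-sets is at least
$\theta=m^{-2l}e^{-t\mu i/j}$. The matrix is positive definite, so this holds
for a diagonal entry, say the one at $B$.

Let $\kappa(s)=e^{-s\Delta}(B,B)$ and $u=e^{-t\Delta/2}\delta_B$. Then $u$ is a
probability vector and $\|u\|^2=\kappa(t)\ge\theta$. As $\kappa$ is log-convex
and $\kappa(0)=1$,
\[
\frac{\E(u)}{\|u\|^2}=-\frac{\kappa'(t)}{\kappa(t)}
\le-\frac{\log\theta}t\le\frac ij\,\mu+\frac\eps2.
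\]
Let $\delta=\eps m^{-2l}e^{-2t}/100$, so that $\delta\le\eps\theta/100$, and
let $\Psi=(u-\delta)_+$. Then $\E(\Psi)\le\E(u)$ and
$\|\Psi\|^2\ge\|u\|^2-2\delta\ge(1-\eps/50)\|u\|^2$. Hence
$\E(\Psi)/\|\Psi\|^2\le i\mu/j+\eps$. Take $h=r_u/\delta$. Every set in the
support of $\Psi$ is contained in $\{h\ge1\}$, and lemma \ref{lem:density}
gives $\|h\|^2+\E(h)\le(l+6)/\delta^2$.
\end{proof}

The last lemma of this section says that on a large graph with bounded rates,
$l$ marbles cost at least $l$ times as much as one. The terms $J_i$ penalize
the constants, and the potential $v$ will later serve to penalize
concentration.

\begin{lem}\label{lem:bind}
For all $l$, $M$ and $\eps>0$ the following holds when $n$ is large enough.
Assume $\sum_{y\ne x}a_{xy}\le M$ for every $x$. Let $v:V\to[0,M]$, and let
$\beta$ be the least eigenvalue of $L+v+MJ$. Then every $l$-marble function $F$
satisfies
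\[
\E(F)+\sum_{i=1}^l\big(\langle F,v_iF\rangle+M\|J_iF\|^2\big)
\ge(l\beta-\eps)\|F\|^2,
\]
where $v_i$ is multiplication by $v(z_i)$.
\end{lem}

\begin{proof}
Let $\|F\|=1$, and denote the left hand side by $H(F)$. It is the quadratic
form of an operator of norm at most $4lM$. Note also that $0\le\beta\le3M$. We
choose $\delta$ small and $N$ large, then $t$ large, and then $n$ large, all
depending only on $l$, $M$ and $\eps$.

\emph{Step 1: nearness.} We define symmetric relations
$R_0\subset R_1\subset\dotsb$ on $V$. Let $R_0$ be the diagonal. Let $R_{s+1}$
consist of $R_s$, of all $(x,y)$ with
\[
\sum_{x'\ne x:\,(x',y)\in R_s}a_{xx'}>\delta,
\]
and of their reversals. Suppose every vertex has at most $d_s$ partners in
$R_s$. Summing the left hand side over $x$ with $y$ fixed, or over $y$ with $x$
fixed, gives at most $Md_s$. So we may take $d_{s+1}=(1+2M/\delta)d_s$. Put
$d=d_N$. Note that $R_1$ contains every pair with $a_{xy}>\delta$.

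Call a tuple $z$ \emph{clean} for $s$ if no pair $(z_i,z_j)$ lies in
$R_{s+1}\setminus R_s$. A tuple fails to be clean for at most $l^2$ values of
$s$. So there is an $s\in\{1,\dotsc,N\}$ for which the restriction $F'$ of $F$
to the clean tuples has $\|F-F'\|^2\le l^2/N$. Since $N$ is large, it suffices
to prove the lemma for $F'$, with $\eps/2$ in place of $\eps$. Fix this $s$.
Given a clean tuple $z$, join $i$ to $j$ when $(z_i,z_j)\in R_s$, and call the
partition of $\{1,\dotsc,l\}$ into connected components the \emph{type} of $z$.
Write $F'=\sum_\cP F_\cP$ according to type.

\emph{Step 2: different types barely interact.} Consider a transposition
carrying a clean tuple with distinct coordinates to a clean tuple of another
type. If it exchanges two marbles, they are in different components, so its
rate is at most $\delta$. If it moves a single marble $i$, then for some $j$
the pair $(z_i,z_j)$ is in $R_s$ at one end of the move and outside $R_s$,
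hence outside $R_{s+1}$, at the other. For fixed $i$ and $j$, the matrix of
rates of moves of $i$ from outside $R_{s+1}$ into $R_s$ has row sums at most
$\delta$ and column sums at most $M$, so its norm is at most $\sqrt{\delta M}$.
Therefore
\[
\E(F')\ge\sum_\cP\E(F_\cP)-l^2\big(\delta+2\sqrt{\delta M}\big).
\]
Now consider $J_i$. If $\{i\}$ is not a block of $\cP$, then given the other
coordinates there are at most $ld$ values of $z_i$ in the support of $F_\cP$.
So $\|J_iF_\cP\|^2\le ld/n$. If $\{i\}$ is a block of $\cP$, then $\cP$ is
determined by the other coordinates, so these functions $J_iF_\cP$ have
disjoint supports. Finally, apply lemma \ref{lem:split} to $F_\cP$ and $\cP$,
where the error is at most $l^2\delta\|F_\cP\|^2$. Altogether
\begin{equation}\label{eq:blocks}
H(F')\ge\sum_\cP\sum_{C\in\cP}\langle F_\cP,H^CF_\cP\rangle-\frac\eps4,
\end{equation}
where $H^C=\Delta^C+\sum_{i\in C}v_i$ if $|C|\ge2$, and $H^{\{i\}}$ is $L+v+MJ$
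acting on the $i$th coordinate. By definition $H^{\{i\}}\ge\beta$.

\emph{Step 3: marbles which stay together.} Let $2\le j\le l$, and let $H_j$
denote $\Delta+\sum v_i$ for $j$ marbles. We claim that every unit $j$-marble
function $g$ supported on $R_s$-connected tuples has
\begin{equation}\label{eq:cluster}
\langle g,H_jg\rangle\ge j\beta-\frac\eps{4l}.
\end{equation}
Applying this with the coordinates outside $C$ frozen and substituting in
(\ref{eq:blocks}) will prove the lemma.

The semigroup $e^{-tH_j}$ describes the motion of $j$ marbles, killed at the
rate given by the sum of $v$ over their positions. Start it from a tuple with
underlying set $S$, and let $q_t(B)$ be the probability that it is alive at
time $t$ and occupies the set $B$. Put $u_t=e^{-t(L+v)}1_S$ and
$w_t(B)=\prod_{y\in B}u_t(y)$. Letting $H_j$ act on $j$-sets, we compute
\[
\Big(\frac\partial{\partial t}+H_j\Big)w_t(B)
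=\sum_{\{x,y\}\subset B}a_{xy}\big(u_t(x)-u_t(y)\big)^2
\prod_{z\in B\setminus\{x,y\}}u_t(z)\ge0.
\]
As $w_0=q_0$, it follows that $q_t\le w_t$. (This is Liggett's correlation
inequality \cite[Chapter VIII]{L85}, with killing.) A vertex lies in at most
$(ld)^l$ connected $j$-sets. By the inequality of the means, and because
$j\ge2$,
\[
\sum_{B\text{ connected}}q_t(B)\le(ld)^l\sum_yu_t(y)^j\le(ld)^l\|u_t\|^j.
\]
At all times $u$ has $\ell^1$ norm at most $j$, so $\|Ju\|\le j/\sqrt n$.
Duhamel's formula gives
\[
\|u_t\|\le\|e^{-t(L+v+MJ)}1_S\|+\frac{tMj}{\sqrt n}\le2\sqrt l\,e^{-\beta t}
\]
for large $n$. We have bounded the row sums of $e^{-tH_j}$ restricted to
connected tuples, and hence its norm. By Jensen's inequality
\[
e^{-t\langle g,H_jg\rangle}\le\langle g,e^{-tH_j}g\rangle
\le(2l^{3/2}d)^le^{-j\beta t}.
\]
Since $t$ was chosen after $d$, this gives (\ref{eq:cluster}).
\end{proof}

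\section{Proof of the main theorem}

Eigenvalues depend continuously on $A$, so in this section we assume that all
rates are positive. Then $\lambda(\tau)>0$ for every $\tau\ne[n]$. We first
deal with one level at a time.

\begin{lem}\label{lem:fixed}
Let $1\le k\le l$ and $\eps>0$. If $n$ is large enough, then
$\lambda_k\le(k/l+\eps)\lambda(\tau)$ for every $A$ and every $\tau$ of level
exactly $l$.
\end{lem}

\begin{proof}
Scale $A$ so that $\lambda(\tau)=1$. We may assume that $\eps$ is small in
terms of $l$, and it suffices to show $\lambda_k\le k/l+O(\eps)$, where the
implied constant depends only on $l$. Take $f$ from lemma \ref{lem:rep}(1), and
let $r=r_f$. Then $\|r\|^2=l$ and $\E(r)\le2$.

\emph{Step 1: choosing a scale.} To every $s\in(0,1)$ we attach two numbers,
depending only on $s$, $l$ and $\eps$. The first, $M$, is large and will be
specified in step 4. The second is any $s'\in(0,s)$ with
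$Ms'^2\le\eps^22^{-l-1}$. Fix $\lceil l/\eps\rceil$ values of $s$ for which the
intervals $I(s)=(s'e^{-1/\eps},se^{1/\eps})$ are disjoint. For one of them
\begin{equation}\label{eq:band}
\sum_{x:\,r(x)\in I(s)}r(x)^2\le\eps,
\end{equation}
and we use this one from now on. It comes from a finite list which does not
depend on $n$ or $A$, so we may take $n$ large in terms of $s$, $M$ and $s'$.
Our trap is $X=\{r>s\}$. It has at most $l/s^2$ vertices. Put
$V'=V\setminus X$.

\emph{Step 2: separating the trapped marbles from the rest.} Let $\chi_1$ and
$\chi_0$ be the functions $\eps\log(r/s)$ and $\eps\log(s'/r)$, truncated to
$[0,1]$. They are supported on $X$ and on $\{r<s'\}$ respectively. The vector
$\chi=(\chi_0,\chi_1)$ has length at most $1$, with equality when
$r\notin I(s)$. It is an $\eps$-Lipschitz function of $\log r$, so
\begin{equation}\label{eq:lip}
\min\big(r(x),r(y)\big)\,|\chi(x)-\chi(y)|\le\eps|r(x)-r(y)|.
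\end{equation}
For $S\subset\{1,\dotsc,l\}$ put
\[
f_S(z)=f(z)\prod_{i\in S}\chi_1(z_i)\prod_{i\notin S}\chi_0(z_i).
\]
These are the components of the vector
$\vec f(z)=f(z)\,\chi(z_1)\otimes\dotsb\otimes\chi(z_l)$. By (\ref{eq:band}) we
have $\sum_S\|f_S\|^2\ge1-\eps$. A transposition moves at most two marbles, so
for $z'=(xy)z\ne z$,
\[
|\vec f(z)-\vec f(z')|\le|f(z)-f(z')|
+2\min\big(|f(z)|,|f(z')|\big)\,|\chi(x)-\chi(y)|.
\]
One of $z,z'$ occupies $x$ and one occupies $y$. Hence the sum of
$\min(|f(z)|,|f(z')|)^2$ over all such pairs $\{z,z'\}$ is at most
$\min(r(x),r(y))^2$. From (\ref{eq:energy}), (\ref{eq:lip}) and Minkowski's
inequality,
\[
\sum_S\E(f_S)\le\big(1+2\eps\E(r)^{1/2}\big)^2\le1+7\eps.
\]
Consequently $\sum_S\big((1+10\eps)\|f_S\|^2-\E(f_S)\big)\ge\eps$, and there is
an $S$ with
\begin{equation}\label{eq:goodS}
\|f_S\|^2\ge\eps2^{-l-1},\qquad\E(f_S)\le(1+10\eps)\|f_S\|^2.
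\end{equation}
Fix it, and put $j=|S|$ and $\mu=\mu_j(X)$.

Let $\E'$ be the part of the energy coming from the edges inside $V'$. We claim
that the remaining edges contribute at least $\mu\|f_S\|^2$ to $\E(f_S)$.
Freeze the coordinates outside $S$ at vertices of $V'$, and let $g$ be the
resulting $j$-marble function, which is supported on $X^j$. Only edges meeting
$X$ contribute to $\E(g)$. An edge inside $X$ does not move the frozen marbles,
so it contributes equally to $\E(f_S)$ and to the sum of the numbers $\E(g)$.
An edge leaving $X$ at $x$ contributes to this sum its rate times $f_S(z)^2$,
for each $z$ in which $x$ is occupied. It contributes at least as much to
$\E(f_S)$, because the move takes a marble of $S$ out of $X$, and then $f_S$
vanishes whether or not a frozen marble moved too. So the claim follows from
(\ref{eq:labels}), and
\begin{equation}\label{eq:twoparts}
\mu+\frac{\E'(f_S)}{\|f_S\|^2}\le1+10\eps.
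\end{equation}
If $j=l$ we are done, by lemma \ref{lem:trap} with $i=k$ followed by lemma
\ref{lem:trial}. So assume $j<l$, and define $b$ by
\begin{equation}\label{eq:b}
(l-j)b=\frac{\E'(f_S)}{\|f_S\|^2}+3\eps,\qquad\text{so that}\qquad
\mu+(l-j)b\le1+13\eps.
\end{equation}

\emph{Step 3: one spread out marble.} Let $P'_t$ be the heat kernel of the
graph induced on $V'$, and let $J'$ be the projection on the constants in
$\ell^2(V')$. Consider the graph on $V'$ with rates $MP'_{1/M}(x,y)$. The total
rate at each vertex is at most $M$, the Laplacian is $L'=M(1-P'_{1/M})$, and by
lemma \ref{lem:heat} its energy is at most $\E'$ in every representation.

Let $q$ be a probability vector on $V'$. Freeze the coordinates in $S$, apply
lemma \ref{lem:bind} to this graph with $l-j$ marbles and $v=Mq$, and sum over
the frozen coordinates. The potential terms add up to at most
$Ms'^2\le\eps\|f_S\|^2$, since $r<s'$ on the support of $\chi_0$. As for the
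terms $J'_i$ with $i\notin S$, the condition $J_if=0$ gives
\[
\sum_{z_i}\chi_0(z_i)f(z)=\sum_{z_i}\big(\chi_0(z_i)-1\big)f(z).
\]
The function $\chi_0-1$ is supported on at most $le^{2/\eps}/s'^2$ vertices, so
by Cauchy--Schwarz $\|J'_if_S\|^2\le le^{2/\eps}/(s'^2|V'|)$. For large $n$
these terms, multiplied by $M$, also add up to at most $\eps\|f_S\|^2$. We
conclude that for every $q$ the least eigenvalue of $L'+Mq+MJ'$ is at most $b$.

By the minimax theorem there is a single positive semidefinite matrix $Y$ of
trace $1$ with
\[
\tr(L'Y)+M\tr(J'Y)+M\max_xY_{xx}\le b.
\]
Lemma \ref{lem:signs} then gives a unit vector $\phi\in\ell^2(V')$ with
\[
\langle\phi,L'\phi\rangle+M\|J'\phi\|^2+\tfrac13M\|\phi\|_\infty^4\le b\le3.
\]
Let $\phi'=P'_{1/(2M)}\phi$, extended by zero to $V$. Using
$xe^{-x}\le1-e^{-x}$ for the first inequality, we get
\begin{equation}\label{eq:phi}
\E'(\phi')\le b,\quad\|\phi'\|^2\ge1-\frac3M,\quad
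\|J\phi'\|^2\le\frac3M,\quad\|\phi'\|_\infty^4\le\frac9M.
\end{equation}

\emph{Step 4: keeping the $k$ cheapest marbles.} List $j$ copies of $\mu/j$ and
$l-j$ copies of $b$, and select the $k$ smallest of these $l$ numbers. Let $i$
be the number of selected ones of the first kind. By (\ref{eq:b}),
\begin{equation}\label{eq:cheap}
\frac ij\,\mu+(k-i)b\le\frac kl(1+13\eps),
\end{equation}
where the first term is absent if $j=0$. Take $h$ and $X'$ from lemma
\ref{lem:trap}, with $h=0$ if $j=0$. The function $\tilde h=h+r/s$ is at least
$1$ on $X\cup X'$, and $\|\tilde h\|^2+\E(\tilde h)\le C'$ for a constant $C'$
depending only on $s$, $l$ and $\eps$. In particular $|X'|\le C'$.

Let $\zeta=(1-\tilde h)_+$. If $\zeta(x)\le\zeta(y)$, write
\[
\zeta(y)\phi'(y)-\zeta(x)\phi'(x)
=\zeta(x)\big(\phi'(y)-\phi'(x)\big)+\big(\zeta(y)-\zeta(x)\big)\phi'(y).
\]
The first term vanishes when the edge meets $X$. Hence
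\[
\E(\zeta\phi')^{1/2}\le\E'(\phi')^{1/2}+\sqrt{C'}\,\|\phi'\|_\infty,\qquad
\|\zeta\phi'-\phi'\|\le\sqrt{C'}\,\|\phi'\|_\infty.
\]
We can now specify $M$. We take it so large in terms of $C'$ and $\eps$ that
these bounds and (\ref{eq:phi}) force the unit vector
$\psi=\zeta\phi'/\|\zeta\phi'\|$ to satisfy
\[
\E(\psi)\le b+\eps,\qquad\|\psi\|_\infty\le\eps,\qquad\|J\psi\|\le\eps.
\]
This is not circular, as $C'$ does not depend on $M$. The vector $\psi$
vanishes on $X'$, and $|X'|\le\eps^2n$ for large $n$. Lemma \ref{lem:trial} and
(\ref{eq:cheap}) give
\[
\lambda_k\le(1+C\eps^2)\Big(\frac ij\,\mu+\eps+(k-i)(b+\eps)\Big)
\le\frac kl+O(\eps).\qedhere
\]
\end{proof}

For levels which grow with $n$ we can afford to lose constants. The first part
of the next lemma adapts the argument of \cite{A26}, which is based on
\cite{HKS26} and treats $k=1$.

\begin{lem}\label{lem:high}
For every $k$ there is an $l_0$ such that for large $n$, every $A$ and every
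$\tau$ of level $l$,
\begin{enumerate}
\item if $l_0\le l\le n/8$ then $\lambda(\tau)\ge l\lambda_k/(64k)$;
\item if $l>n/8$ then $\lambda(\tau)\ge n^{1/3}\lambda_k/20$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $f$ from lemma \ref{lem:rep}(1).

(1) Let $Y_1=\sum gg^T$, where $g$ runs over the functions on $V$ obtained from
$f$ by choosing a coordinate and freezing all the others. Let
$Y_2=\sum_zf(z)^21_z1_z^T$, where $1_z$ is the indicator of
$\{z_1,\dotsc,z_l\}$. Both matrices are positive semidefinite and have diagonal
$r_f^2\le1$ and trace $l$. Also $\tr(JY_1)=0$ and $\tr(JY_2)=l^2/n\le l/8$.

Put $t=l/(8\lambda(\tau))$. Apply lemma \ref{lem:split}, with singleton blocks,
to the graph with rates $P_t(x,y)$, whose Laplacian is $1-P_t$. Together with
lemma \ref{lem:heat} this gives
\[
\frac l8=t\,\E(f)\ge l-\tr(P_tY_1)-\tr(P_tY_2).
\]
So $Y=(Y_1+Y_2)/(2l)$ has trace $1$, diagonal at most $1/l$, and
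$\tr((P_t-J)Y)\ge\frac38$. By lemma \ref{lem:signs} there is a unit vector
$\phi$ with
\[
\langle\phi,(P_t-J)\phi\rangle-\frac l{24}\|\phi\|_\infty^4\ge\frac14.
\]
The vector $\psi=P_{t/2}\phi$ has $\|\psi-J\psi\|^2\ge\frac14$,
$\|\psi\|_\infty^4\le24/l$ and $\E(\psi)\le1/t$. If $l_0$ is large then
(\ref{eq:spread}) applies, and $\lambda_k\le8k/t=64k\lambda(\tau)/l$.

(2) Scale $A$ so that $\lambda_k=1$. Implied constants now depend only on $k$.
Fix an orthonormal basis of eigenvectors of $L$ in the orthogonal complement of
the constants, and call such a vector \emph{slow} if its eigenvalue is at most
$n^{-1/2}$. There are only $O(1)$ slow vectors. Indeed, if there are $d$ of
them, then lemma \ref{lem:signs} gives a unit vector $\psi$ in their span with
$\|\psi\|_\infty^4\le3/d$, and for $d\ge3\eta_1^{-4}$ and large $n$ this
contradicts (\ref{eq:spread}).

Let $\phi$ be slow, and let $\psi$ be its truncation to $[-n^{-1/4},n^{-1/4}]$.
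Then $\E(\psi)\le n^{-1/2}$, so (\ref{eq:spread}) forces
$\|\psi-J\psi\|=O(n^{-1/4})$. Also $\|\phi-\psi\|_1\le n^{1/4}$, and therefore
$\|J\psi\|_1\le n^{1/4}$. These three bounds give $\|\phi\|_1=O(n^{1/4})$. With
$t=n^{2/3}$, the spectral decomposition of $P_t$ now yields
\[
\sum_{x,y}\Big|P_t(x,y)-\frac1n\Big|
\le O(\sqrt n)+n^2e^{-n^{1/6}}=O(\sqrt n).
\]
The numbers $D_{xy}=\langle f,(\id-(xy))f\rangle$ lie in $[0,2]$. Since $f$
belongs to a copy of $\tau$ and
$c(\tau)\le\sum_i\binom{\tau_i}2\le\frac12n(\tau_1-1)$, their sum is
$n(n-1)-2c(\tau)\ge nl$. By lemma \ref{lem:heat},
\[
2n^{2/3}\lambda(\tau)\ge\sum_{x,y}P_t(x,y)D_{xy}\ge l-O(\sqrt n)\ge\frac n{10}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:main} and \ref{thm:ratio}]
Let $k\le l$ and put $l_1=\max(l_0,64l)$. For diagrams of level at least $l_1$,
lemma \ref{lem:high} gives $\lambda(\tau)\ge(l/k)\lambda_k$ when $n$ is large.
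The finitely many levels between $l$ and $l_1$ are covered by lemma
\ref{lem:fixed}. This proves theorem \ref{thm:ratio}.

Taking $l=k+1$ and $\eps=1/k$ shows that $[n-k,k]\succ\tau$ whenever
$\tau_1<n-k$ and $n$ is large. The converse is theorem \ref{thm:row}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A26} Gil Alon, \emph{Spectral comparison on Specht modules and mixing
of the interchange process}. Preprint (2026), arXiv:2610.22151.

\bibitem{AK13} Gil Alon and Gady Kozma, \emph{Ordering the representations of
$S_n$ using the interchange process}. Canad. Math. Bull. \textbf{56} (2013),
13--30.

\bibitem{AK20} Gil Alon and Gady Kozma, \emph{Comparing with octopi}. Ann.
Inst. H. Poincar\'e Probab. Statist. \textbf{56} (2020), 2672--2685.

\bibitem{B94} Roland Bacher, \emph{Valeur propre minimale du laplacien de
Coxeter pour le groupe sym\'etrique}. J. Algebra \textbf{167} (1994), 460--472.

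\bibitem{BBL09} Julius Borcea, Petter Br\"and\'en and Thomas M. Liggett,
\emph{Negative dependence and the geometry of polynomials}. J. Amer. Math. Soc.
\textbf{22} (2009), 521--567.

\bibitem{CLR10} Pietro Caputo, Thomas M. Liggett and Thomas Richthammer,
\emph{Proof of Aldous' spectral gap conjecture}. J. Amer. Math. Soc.
\textbf{23} (2010), 831--851.

\bibitem{C10} Filippo Cesi, \emph{On the eigenvalues of Cayley graphs on the
symmetric group generated by a complete multipartite set of transpositions}.
J. Algebraic Combin. \textbf{32} (2010), 155--185.

\bibitem{CFKS87} Hans L. Cycon, Richard G. Froese, Werner Kirsch and Barry
Simon, \emph{Schr\"odinger operators, with application to quantum mechanics and
global geometry}. Springer-Verlag, Berlin, 1987.

\bibitem{DS81} Persi Diaconis and Mehrdad Shahshahani, \emph{Generating a
random permutation with random transpositions}. Z. Wahrsch. Verw. Gebiete
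\textbf{57} (1981), 159--179.

\bibitem{GK86} Curtis Greene and Daniel J. Kleitman, \emph{Longest chains in
the lattice of integer partitions ordered by majorization}. European J. Combin.
\textbf{7} (1986), 1--10.

\bibitem{HKS26} Jonathan Hermon, Gady Kozma and Justin Salez,
\emph{Universality of cutoff for the exclusion process}. Preprint (2026),
arXiv:2609.31187.

\bibitem{HS21} Jonathan Hermon and Justin Salez, \emph{The interchange process
on high-dimensional products}. Ann. Appl. Probab. \textbf{31} (2021), 84--98.

\bibitem{L85} Thomas M. Liggett, \emph{Interacting particle systems}.
Springer-Verlag, New York, 1985.

\bibitem{NSS04} Bruno Nachtergaele, Wolfgang Spitzer and Shannon Starr,
\emph{Ferromagnetic ordering of energy levels}. J. Stat. Phys. \textbf{116}
(2004), 719--738.

\bibitem{NSS15} Bruno Nachtergaele, Wolfgang Spitzer and Shannon Starr,
\emph{Asymptotic ferromagnetic ordering of energy levels for the Heisenberg
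model on boxes}. Preprint (2015).

\bibitem{S01} Bruce E. Sagan, \emph{The symmetric group}. Second edition,
Graduate Texts in Mathematics 203, Springer-Verlag, New York, 2001.

\bibitem{SST12} Wolfgang Spitzer, Shannon Starr and Lam Tran,
\emph{Counterexamples to ferromagnetic ordering of energy levels}. J. Math.
Phys. \textbf{53} (2012), 043302.

\end{thebibliography}
\end{document}
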